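# Bounds on the late stages of coarsening in model C

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove upper bounds on domain growth in model C, in any dimension and for random initial conditions. The growth exponent obeys $z\ge3$ in the coexistence region and $z\ge2$ in the ordered region. These are the values found numerically in two dimensions by Kockelkoren and Chaté. The second bound also holds for model A, where it appears to be new. On the boundary between the two regions we find a further regime. If the free energy has no concentration-gradient term, coarsening with a single lengthscale obeys $L\le C(t/\ln t)^{1/2}$ there, which excludes the law $L\propto t^{1/2}$. We trace this slowing down to the wetting of antiphase boundaries.

## I. Introduction

After a quench below an ordering transition, domains are expected to grow as $L\sim t^{1/z}$. For a scalar order parameter the accepted values are $z=2$ without a conservation law (model A) and $z=3$ with one (model B) [1,2]. Model C couples a non-conserved order parameter $\psi$ to a conserved concentration $c$, so both mechanisms are present. Which one prevails depends on the mean concentration $c_i$.

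Kockelkoren and Chaté [3] simulated all types of quenches in two dimensions. They found $z=3$ where the ordered and disordered phases coexist ($0<c_i<1$) and $z=2$ in the ordered region ($c_i\ge1$). At $c_i=1$ their local exponent stayed below $1/2$, which they interpreted as a crossover.

Rigorous results concern mainly the conserved case. Kohn and Otto [4] proved for model B that, in a time-averaged sense, the energy density decays no faster than $t^{-1/3}$. Their method was extended to several components [5] and to a phase-field model of solidification [6], which is close to the coexistence regime of model C. Such bounds are one-sided because special configurations do not coarsen at all.

In the ordered region even a one-sided bound cannot hold for all initial conditions, since one variant of the ordered phase may simply disappear. For model A, Jiang [7] has adapted the Kohn–Otto scheme, with exponents other than $1/2$. Hairer, Lê and Rosati [8] have shown how fronts moving by curvature emerge from small random data. We know of no proof of $z\ge2$ for a random quench in either model A or model C, and of no bound specific to $c_i=1$.

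Here we obtain bounds for all $c_i>0$. Those for the coexistence regime adapt [4] to infinite random systems. The new results are the bound in the ordered regime and the logarithmic slowing down at its boundary. Section II defines the model and states the results, and Section III proves them. Section IV discusses the origin of the logarithm and the wetting properties of interfaces. Section V gives a summary.

## II. The model

We use the free energy density of [3],
$$
\tfrac12|\nabla\psi|^2+\tfrac K2|\nabla c|^2+f,\qquad f=W(\psi)+\alpha(c-\psi^2)^2,\qquad W=\psi^2(1-\psi^2)^2 .
$$
In suitable units the zero-temperature dynamics in $\mathbb R^d$ is
$$
\partial_t\psi=\Delta\psi-W'(\psi)+4\alpha\psi(c-\psi^2),\tag{1}
$$
$$
\partial_tc=\Gamma\Delta\mu,\qquad \mu=2\alpha(c-\psi^2)-K\Delta c,\tag{2}
$$
with $\alpha,\Gamma>0$ and $K\ge0$. The growth laws in [3] were measured at $K=1$, $\alpha=4$. The standard definition of model C [1] has no concentration-gradient term, that is, $K=0$.

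The initial condition is a random field which is stationary and ergodic under translations. Its law is invariant under $\psi\to-\psi$. The field and each of its derivatives are bounded by non-random constants. The independent random values used in [3] qualify, once they are smoothly interpolated on a lattice with a uniformly random origin.

Brackets denote expectations, and $\langle c\rangle=c_i>0$. We will often use the fact that $\langle\nabla\cdot Y\rangle=0$ for a bounded Lipschitz stationary field $Y$. Constants $C$ depend on $d,\alpha,K,\Gamma$ and on the bounds on the initial data. They depend on $c_i$ only when $c_i<1$.

The solution exists for all times, and on $[0,t]$ it satisfies
$$
1+\psi^2+|c|\le M\equiv C\ln^2(2+t).\tag{3}
$$
To see this, let $\mathcal L=\Gamma(2\alpha\Delta-K\Delta^2)$. In the supremum norm, $\|\nabla^ke^{\tau\mathcal L}\|\le C_k\tau^{-k/2}$. Duhamel's formula therefore gives a unique local solution with $\psi,\nabla\psi,c$ bounded, and higher derivatives stay bounded as long as these do. Let $B_0,B_1,B$ be 2 plus the suprema of $|\psi|,|\nabla\psi|,|c|$ on $[0,t]$. The maximum principle for (1) gives $B_0^4\le CB$, and Duhamel's formula for (1) then gives $B_1\le CB^{5/4}$. From (2),
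$$
B\le C+C\int_0^t\min\left(B_0B_1\tau^{-1/2},B_0^2\tau^{-1}\right)d\tau\le CB^{1/2}\ln[(2+t)B].
$$
This yields (3) and global existence. By uniqueness, the solution inherits the symmetries of the initial law.

We now subtract the equilibrium free energy. For $c_i\le1$ set $p=1$ and $\mu_0=0$. For $c_i>1$ define $p>1$ and $\mu_0=(p-1)(3p-1)$ by $c_i=p+\mu_0/2\alpha$. Up to $\mu_0c$ and a constant, the free energy density equals
$$
e=\tfrac12|\nabla\psi|^2+\tfrac K2|\nabla c|^2+V(\psi)+\alpha\left(c-\psi^2-\frac{\mu_0}{2\alpha}\right)^2,\tag{4}
$$
where $V=(\psi^2-p)^2(\psi^2+2p-2)\ge0$. Note that $V\ge\psi^2/2$ for $|\psi|\le1/2$. The excess energy $E=\langle e\rangle$ obeys
$$
\frac{dE}{dt}=-D,\qquad D=\langle(\partial_t\psi)^2\rangle+\Gamma\langle|\nabla\mu|^2\rangle .\tag{5}
$$
As in [4], we measure the domain size by $L=1/E$.

Following [3], we introduce spins: $\sigma=\mathrm{sign}(c-c_i)$ if $c_i<1$, and $\sigma=\mathrm{sign}\,\psi$ if $c_i\ge1$, with $\mathrm{sign}\,0=1$. Let $\xi(t)$ be the smallest distance at which their normalized connected correlation function falls to $1/2$. Let $Q(s,t)$ be the probability that the spin at a given point differs at times $s$ and $t$. Finally, define
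$$
\lambda(t)=\begin{cases}
t^{1/3}, & 0<c_i<1,\ \text{any }K,\\
t^{1/2}, & c_i\ge1,\ \text{any }K,\\
(t/\ln N)^{1/2}, & 1\le c_i\le\frac32,\ K=0,
\end{cases}\tag{6}
$$
where $N=\min\{t,1/(c_i-1)\}$. In particular $N=t$ at $c_i=1$. The following results hold in each of the three cases.

— **Result 1 (motion of interfaces).** For $t\ge2$ and $0\le s\le t$,
$$
Q(s,t)\le C\left[\frac{\lambda(t)}{L(s)}+\frac1{L(s)^{1/2}}\right].\tag{7}
$$

— **Result 2 (growth exponents).** Without any scaling assumption,
$$
\int_2^\infty\frac{\lambda(t)}{L(t)}\,\frac{dt}t=\infty .\tag{8}
$$
Hence, for each $a>1$, there are arbitrarily late times at which $L(t)\le\lambda(t)(\ln t)^a$. If $L=t^{1/z+o(1)}$, then $z\ge3$ for $c_i<1$ and $z\ge2$ for $c_i\ge1$. For $c_i<1$ one also has $\liminf L(t)/t^{1/3}\le C$.

— **Result 3 (growth laws).** Suppose that there is a single lengthscale, in the sense that $\xi\le\Lambda L$ at late times for some constant $\Lambda\ge1$. Then at all sufficiently late times
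$$
L(t)\le C\Lambda\,\lambda(t).\tag{9}
$$

The hypothesis of Result 3 is part of the usual dynamic scaling picture [2]. For $K=0$, Eq. (9) shows that this picture is incompatible with $L\propto t^{1/2}$ at $c_i=1$. It also shows that, for fixed $\Lambda$, the amplitude of the $t^{1/2}$ law vanishes at least as fast as $|\ln(c_i-1)|^{-1/2}$ when $c_i\to1^+$.

## III. Analytical results

We first reduce Result 1 to finding a field that is close to $\sigma$ and almost conserved. We then construct such a field for each type of quench, and finally deduce Results 2 and 3.

### A. Estimates common to all quenches

Fix a smooth odd function $h$ with $|h|\le1$, $h=0$ on $[0,\frac14]$ and $h=1$ on $[\frac12,\infty)$. Since $|h'|\le C\sqrt V$, we have $\langle|\nabla h(\psi)|\rangle\le CE$.

For $c_i<1$, both $|c-h(\psi)^2|$ and the distance from $c$ to $\{0,1\}$ are at most $C\sqrt e$. Therefore
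$$
\langle|2c-1-\sigma|\rangle+\langle|2h(\psi)^2-1-\sigma|\rangle\le CE^{1/2}.\tag{10}
$$

For $c_i\ge1$, conservation of $c$ gives $\langle p-\psi^2\rangle=\langle c-\psi^2-\mu_0/2\alpha\rangle\le CE^{1/2}$. Also $(\psi^2-p)_+\le\sqrt V$. Hence $\langle|\psi^2-p|\rangle\le CE^{1/2}$, and
$$
\mathrm{Prob}\left(|\psi|<\tfrac12\right)+\langle|c-c_i|\rangle\le CE^{1/2}.\tag{11}
$$

In both cases $\sigma$ is within $CE^{1/2}$, in mean, of a field whose gradient has mean modulus at most $CE$. Thus
$$
\langle|\sigma(x+y)-\sigma(x)|\rangle\le C\left(|y|E+E^{1/2}\right).\tag{12}
$$
Put $m=2c_i-1$ for $c_i<1$ and $m=0$ for $c_i\ge1$, so that $|m|<1$. From (10), or from (11) and the symmetry $\psi\to-\psi$,
$$
|\langle\sigma\rangle-m|\le CE^{1/2}.\tag{13}
$$

Now suppose that a stationary field $u$ satisfies, on $[s,t]$,
$$
\partial_tu=\nabla\cdot J+S,\qquad\langle|J|^2\rangle\le CD,\qquad\langle|u-\sigma|\rangle\le b .
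$$
We claim that
$$
Q(s,t)\le C\left[b+E(s)^{1/2}+t^{1/3}E(s)+\int_s^t\langle|S|\rangle\,dt'\right].\tag{14}
$$
Let $\rho_R\propto\exp(-\sqrt{1+|x|^2/R^2})$ have unit integral, so that $|\nabla\rho_R|\le\rho_R/R$. Write $\sigma(t)-\sigma(s)=X_1+X_2$ with
$$
X_1=\big[\sigma-\rho_R*u\big]_s^t+\int_s^t\rho_R*S\,dt',\qquad X_2=\int_s^t\nabla\cdot(\rho_R*J)\,dt' .
$$
By (12) and the decrease of $E$,
$$
\langle|X_1|\rangle\le C\left[b+RE(s)+E(s)^{1/2}\right]+\int_s^t\langle|S|\rangle\,dt'.
$$
By the Cauchy–Schwarz inequality and (5), $\langle X_2^2\rangle\le CtE(s)/R^2$. A change of spin requires $|X_1|\ge1$ or $|X_2|\ge1$, so $Q\le\langle|X_1|\rangle+\langle X_2^2\rangle$. Taking $R=t^{1/3}$ proves (14).

### B. Quenches into the coexistence regime

Take $u=2c-1$, $J=2\Gamma\nabla\mu$ and $S=0$. Then (10) and (14) give Result 1 with $\lambda=t^{1/3}$.

The last assertion of Result 2 follows by comparison with the initial state, in the spirit of [4]. Suppose that $E\le\nu t^{-1/3}$ at late times. Then $\int_T^{2T}D^{1/2}dt\le[TE(T)]^{1/2}\le\nu^{1/2}T^{1/3}$ for large $T$. Summing over dyadic intervals and taking $R=t^{1/3}$, we find
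$$
\langle|\rho_R*c(t)-\rho_R*c(0)|\rangle\le\frac CR\int_0^tD^{1/2}dt'\le C\nu^{1/2}+o(1).
$$
By the ergodic theorem, $\rho_R*c(0)\to c_i$ in mean. Using (10) and (12),
$$
1-|m|\le\langle|\sigma(t)-m|\rangle\le C(\nu+\nu^{1/2})+o(1).
$$
Hence $\nu\ge1/C$, as claimed.

### C. Ordered regime

Take $u=h(\psi)$, $J=0$ and $S=h'(\psi)\partial_t\psi$. By (11) we may choose $b=CE(s)^{1/2}$. The bound $|h'|\le C\sqrt V$ gives $\langle|S|\rangle\le C(ED)^{1/2}$, an estimate familiar from the sharp-interface limit of model A [9]. Since
$$
\int_s^t(ED)^{1/2}dt'\le t^{1/2}E(s),\tag{15}
$$
Eq. (14) gives Result 1 with $\lambda=t^{1/2}$.

### D. Boundary of the ordered regime

Let $K=0$ and $1\le c_i\le\frac32$. The idea is that opposite domains are separated by a thick layer in which both $\psi$ and $c$ are small. The field $c\,\mathrm{sign}\,\psi$ is then conserved except for diffusion across this layer. We must make this precise without assuming anything about the shape of the interfaces.

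Fix the final time $t\ge2$ and set
$$
\delta=\tfrac18N^{-1/36},\qquad\ell=\ln\frac1{4\delta},\qquad\eta=\delta^8,\qquad r=M\delta^{-9}.
$$
Then $\ell\ge\frac1{36}\ln N$. Also $\mu_0\le2\alpha(c_i-1)\le2\alpha/N$, so $\mu_0^2\le C\eta$. The estimates below hold at each time in $[s,t]$. We write
$$
q=|\nabla\psi|,\qquad g=\Delta\psi-W'(\psi)=\partial_t\psi-2\psi\mu .
$$

*Step 1: discounting regions of high energy.* For $K=0$ we have $e=q^2/2+V+(\mu-\mu_0)^2/4\alpha$, and
$$
\partial_te=\nabla\cdot\left[\partial_t\psi\,\nabla\psi+\Gamma(\mu-\mu_0)\nabla\mu\right]-(\partial_t\psi)^2-\Gamma|\nabla\mu|^2 .
$$
The weight $\omega=(1+\rho_r*e/\eta)^{-1}$ therefore satisfies
$$
\langle1-\omega\rangle\le\frac E\eta,\qquad|\nabla\omega|\le\frac{\omega(1-\omega)}r,\qquad\langle|\partial_t\omega|\rangle\le\frac C\eta\left[D+\frac{(ED)^{1/2}}r\right].\tag{16}
$$

Let $\Omega=\{e\ge\delta^2/2\}$. On this set $1+\psi^2\le Ce/\delta^2$. Split
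$$
\mu=\mu_0+\rho_r*(\mu-\mu_0)+(\mu-\rho_r*\mu).
$$
The square of each of the first two terms, multiplied by $\omega$, is at most $C\eta$. For the second term this follows from Jensen's inequality and $\omega\,(\rho_r*e)\le\eta$. The third term has mean square at most $Cr^2D$. Using (3) for this last term,
$$
\langle\omega1_\Omega(1+\psi^2)\mu^2\rangle\le CG^2,\qquad G^2\equiv\delta^6E+Mr^2D .
$$
It follows that
$$
\left\langle\omega1_\Omega\left(g^2+\mu^2+q^2/r^2\right)\right\rangle\le CG^2.\tag{17}
$$

*Step 2: a bound on the gradient.* Modica [10] showed that bounded solutions of $\Delta\psi=W'(\psi)$ in $\mathbb R^d$, with $W\ge0$, satisfy $q^2\le2W$. Since our $W$ vanishes quadratically at $\psi=0$, such solutions cannot change sign. Integral versions of the inequality with a forcing term are known [11,12]. We need a weighted version, which we derive directly.

Put $\Phi(\psi)=(2W+\delta^2)^{1/2}$ and $P=(q^2-\Phi^2)/2$, and let $1_+$ be the indicator of $\{P>0\}$. On this set $q>\delta$ and $P<q^2/2$, and the set is contained in $\Omega$. Where $q>0$, define $n=\nabla\psi/q$ and $Z=\nabla q-n\Delta\psi$. Then
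$$
\nabla P=q(Z+gn),\qquad\nabla\cdot n=-\frac{Z\cdot n}q,\qquad\nabla\cdot\frac Zq\ge-\frac{|Z|^2}{q^2}.\tag{18}
$$
The two identities follow by differentiation. The inequality follows from $\nabla\cdot(Z/q)=q^{-2}[\nabla\cdot(qZ)-2Z\cdot\nabla q]$ and
$$
\nabla\cdot(qZ)=|\nabla\nabla\psi|^2-(\Delta\psi)^2\ge|\nabla q|^2-(\Delta\psi)^2=2Z\cdot\nabla q-|Z|^2 .
$$

The field $\omega P_+Z/q$ is Lipschitz, so (16) and (18) give
$$
0=\left\langle\nabla\cdot\frac{\omega P_+Z}q\right\rangle\ge\left\langle\omega1_+\left[\tfrac12|Z|^2-|Z|\left(|g|+\frac q{2r}\right)\right]\right\rangle .
$$
By (17), this implies $\langle\omega1_+|Z|^2\rangle\le CG^2$.

Next let $\beta=\max(-1,\min(1,\psi))$. Expanding $\langle\nabla\cdot(\omega\beta P_+n)\rangle=0$ with (18), we obtain
$$
\langle\omega qP_+1_{|\psi|<1}\rangle\le C\left\langle\omega1_+\,q\left(|Z|+|g|+q/r\right)\right\rangle\le CE^{1/2}G .
$$
Since $q>\delta$ wherever $P>0$,
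$$
\langle\omega P_+1_{|\psi|<1}\rangle\le C\delta^{-1}E^{1/2}G.\tag{19}
$$

*Step 3: the conductance of the layer.* Define an odd function $\theta$ by
$$
\theta(\psi)=\begin{cases}0,&0\le\psi\le\delta,\\ \ell^{-1}\ln(\psi/\delta),&\delta\le\psi\le\frac14,\\ 1,&\psi\ge\frac14 .\end{cases}
$$
Let $\chi$ be the odd function that equals $\theta$ on $[0,\frac14]$, falls linearly to zero on $[\frac14,\frac12]$, and vanishes beyond. The region $\delta\le|\psi|\le\frac12$ lies in $\Omega$. In this region $|\psi|\le\Phi\le2|\psi|$, and $0\le\chi\Phi'\le2$ because $\Phi\Phi'=W'=2\psi(1-\psi^2)(1-3\psi^2)$.

Using $\Delta\psi=\Phi\Phi'+g$, we find
$$
\nabla\cdot\frac{\chi\nabla\psi}\Phi=\frac{\chi'q^2}\Phi-\frac{2\chi\Phi'P}{\Phi^2}+\frac{\chi g}\Phi .
$$
Multiply by $\omega$, average, and integrate by parts. With (17), (19) and $\mathrm{Prob}(\Omega)\le2E/\delta^2$, this gives
$$
\left\langle\frac{\omega\chi'q^2}\Phi\right\rangle\le\frac4{\delta^2}\langle\omega P_+1_{|\psi|<1}\rangle+\frac1\delta\left\langle\omega1_\Omega\left(|g|+\frac qr\right)\right\rangle\le C\delta^{-3}E^{1/2}G .
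$$
For $\delta<|\psi|<\frac14$ we have $\chi'/\Phi\ge\ell\theta'^2/2$. The range $\frac14<|\psi|<\frac12$ contributes at least $-CE$ to the left side. Since $E^{1/2}\le\delta^{-3}G$, we conclude that
$$
\langle\omega|\nabla\theta(\psi)|^2\rangle\le C\ell^{-1}\delta^{-6}G^2.\tag{20}
$$
The factor $\ell^{-1}$ is the source of the logarithm in (6).

*Step 4: the almost conserved field.* Take $u=\omega\,\theta(\psi)\,c/c_i$. By (11) and (16) we may choose $b=C[E(s)^{1/2}+\delta^{-8}E(s)]$. Equation (2) gives $c_iJ=\Gamma\omega\theta\nabla\mu$ and
$$
c_iS=\theta c\,\partial_t\omega-\Gamma\theta\,\nabla\omega\cdot\nabla\mu+\omega c\,\theta'\partial_t\psi-\Gamma\omega\,\nabla\theta\cdot\nabla\mu .
$$

By (3), (16) and the choice of $r$, the first two terms have mean modulus at most $C[M\delta^{-8}D+\delta(ED)^{1/2}]$.

For the third term, write $c=\psi^2+\mu/2\alpha$. Then $|c\theta'|\le C\ell^{-1}(\sqrt V+|\mu|/\delta)1_\Omega$, so by (17) the average $\langle\omega c^2\theta'^2\rangle$ is also bounded by the right side of (20). The last two terms therefore have mean modulus at most $C\ell^{-1/2}\delta^{-3}GD^{1/2}$.

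Now $\delta^{-3}G\le E^{1/2}+M^{3/2}\delta^{-12}D^{1/2}$ and $\delta\le C\ell^{-1/2}$. Altogether,
$$
\langle|S|\rangle\le C\left[(ED/\ell)^{1/2}+M^{3/2}\delta^{-12}D\right].
$$
Insert this into (14), and use (5), (15) and $\delta^{-12}\le Ct^{1/3}$:
$$
Q(s,t)\le CE(s)^{1/2}+CE(s)\left[(t/\ln N)^{1/2}+t^{1/3}\ln^3(2+t)\right].
$$
Since $N\le t$, the second term in the bracket is bounded by a constant times the first. This completes the proof of Result 1.

### E. Growth laws

To prove (8), we show that faster growth would freeze the spins into a state forbidden by ergodicity. Ergodicity and spin-flip symmetry were used in a related way by Nanda, Newman and Stein [13], to show that spins never freeze in the two-dimensional Ising model at zero temperature.

Suppose that the integral in (8) is finite. Since $E$ decreases, $\sum_k\lambda(2^{k+1})E(2^k)<\infty$. In particular $E(2^k)=O(2^{-k/3})$, so $\sum_kE(2^k)^{1/2}<\infty$ as well. Result 1 then gives
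$$
\sum_kQ(2^k,2^{k+1})<\infty .
$$
By the Borel–Cantelli lemma, $\sigma(x,2^k)$ converges almost surely, for each $x$, to a limit $\sigma_\infty(x)=\pm1$.

By (12), $\sigma_\infty(y)=\sigma_\infty(0)$ almost surely for every $y$. Thus $\sigma_\infty(0)$ is a translation-invariant function of the initial condition, and by ergodicity it is non-random. Its mean is then $\pm1$. But (13) says that its mean is $m$, with $|m|<1$. This contradiction proves Result 2. It also shows that $L$ is finite at all times.

For Result 3, put $\kappa=(1-m^2)/4$ and let $A$ be a constant to be fixed. Consider a late time $t$ at which $L(t)>A\lambda(t)$. By continuity there is a time $s<t$ with $L(s)=A\lambda(t)$, and $s\to\infty$ as $t\to\infty$. The hypothesis and (13) provide a vector $y$ with $|y|\le2\Lambda A\lambda(t)$ and
$$
\langle|\sigma(y,s)-\sigma(0,s)|\rangle=1-\langle\sigma(y,s)\sigma(0,s)\rangle\ge\tfrac12\left(1-\langle\sigma(s)\rangle^2\right)\ge\kappa .
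$$
Between times $s$ and $t$ the left side changes by at most $4Q(s,t)\le4C/A+o(1)$. Fix $A$ so that this is below $\kappa/2$ at late times. Equation (12) at time $t$ now gives
$$
\frac\kappa2\le\frac{2C\Lambda A\,\lambda(t)}{L(t)}+o(1),
$$
which is (9).

The same proofs apply to model A, $\partial_t\psi=\Delta\psi+\psi-\psi^3$. One omits $c$ and takes $V=(1-\psi^2)^2/4$, so that $\mathrm{Prob}(|\psi|<\frac12)\le CE$ replaces (11). Results 1–3 then hold with $\lambda=t^{1/2}$.

## IV. Discussion

### A. The crossover near $c_i=1$

The argument in this subsection is heuristic. It suggests that the logarithm in (6) is sharp for $d\ge2$.

Consider an antiphase boundary that carries a disordered layer of width $w\gg1$. Moving it at speed $v$ requires a flux of order $v$ across the layer, which dissipates about $v^2w/\Gamma$ per unit area. This is a form of solute drag [14]. Balancing it against the work done by surface tension gives $v\sim\Gamma/(wL)$, and hence $t\sim wL^2$.

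The width depends logarithmically on the bulk chemical potential, as is usual for short-range wetting [15]. For $K=0$ the profile obeys $\psi'^2/2\simeq\psi^2+\mu$ near its center, so $w\simeq\ln(1/\mu)/\sqrt2$. The solute expelled from the layers stays in the bulk. Up to constant factors, with $\epsilon=c_i-1$, this gives
$$
e^{-\sqrt2\,w}\sim\epsilon+w/L,\qquad t\sim wL^2 .
$$

For $\epsilon>0$ the width saturates, and $L^2\sim t/\ln(1/\epsilon)$. For $\epsilon=0$ it grows as $\ln L$, and $L^2\sim t/\ln t$. Both laws match our bounds. For $\epsilon<0$ one finds $w\sim|\epsilon|L$ and $L\sim(t/|\epsilon|)^{1/3}$, which is the interconnected regime of [3].

At $\epsilon=0$ the local exponent should thus approach $1/2$ from below, as $\frac12-\frac1{2\ln t}$. This would explain the deficit reported in [3].

### B. Interfacial properties

Section III D uses the scalar structure of the case $K=0$. We can nevertheless show that the underlying obstruction is present for the parameters of [3]. If $0<K\le1\le\alpha$, there is no stationary planar interface joining $(\psi,c)=(-1,1)$ to $(1,1)$ on which $\psi$ has a single zero.

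Suppose that there is one, with its zero at $x=0$. Then $\mu\equiv0$. With $k^2=2\alpha/K$ this means $c=\frac k2e^{-k|x|}*\psi^2$, so $kc\pm c'>0$. It also gives $c\le\sup\psi^2$, and the maximum principle then yields $|\psi|\le1$. At $x=0$, the first integral $\psi'^2+Kc'^2=2f$ reads
$$
\psi'^2=K(k^2c^2-c'^2).\tag{21}
$$

For $x>0$, the difference $\zeta=c-\psi$ obeys
$$
\zeta''=(k^2+4\alpha\psi)\zeta+\psi(1-\psi)\left[k^2+4\alpha\psi-2(1+\psi)(1-3\psi^2)\right].
$$
The bracket is non-negative, since $k^2\ge2$ and $\alpha\ge1$. As $\zeta(0)>0$, the function $e^{-kx}(\zeta'+k\zeta)$ increases strictly up to the first zero of $\zeta$, possibly at infinity, where it is non-positive. It is therefore negative at $x=0$, which means $\psi'>kc+c'$ there. The same argument for $x<0$ gives $\psi'>kc-c'$. The product of these two inequalities contradicts (21) when $K\le1$.

Wetting cannot be complete for all $K$, however. An order–disorder interface costs at least $\sqrt{2K}\int_0^1(\min_\psi f)^{1/2}dc$, whereas an antiphase profile with $c\equiv1$ has a cost independent of $K$. For large $K$, direct contact between ordered domains is therefore cheaper than a disordered layer. This is the situation described by Somoza and Sagui [16] and questioned in [3]. We expect no logarithm in that case.

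## V. Conclusion

We have proved that $z\ge3$ in the coexistence region of model C and $z\ge2$ in its ordered region, for all values of the couplings and in any dimension. The second bound rests on symmetry and ergodicity, and it holds for model A as well.

For $K=0$, the boundary between the two regions is a regime of its own. Changing a finite fraction of the spins in a pattern of scale $L$ cannot happen before a time of order $L^2\ln L$. Coarsening with a single lengthscale is then no faster than $(t/\ln t)^{1/2}$.

All these bounds are one-sided, and matching lower bounds on $L$ remain open. It also remains to derive the single-lengthscale hypothesis of Result 3, and to prove the logarithmic bound for $K>0$ when wetting is complete.

## References

[1] P. C. Hohenberg and B. I. Halperin, Rev. Mod. Phys. **49**, 435 (1977).

[2] A. J. Bray, Adv. Phys. **43**, 357 (1994).

[3] J. Kockelkoren and H. Chaté, *Late stages of coarsening in model C*, arXiv:cond-mat/0209683.

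[4] R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).

[5] R. V. Kohn and X. Yan, Interfaces Free Bound. **6**, 135 (2004).

[6] S. Dai and R. L. Pego, Interfaces Free Bound. **7**, 187 (2005).

[7] N. Jiang, *Upper bounds on the coarsening rates for some non-conserving equations*, dissertation, Auburn University (2012).

[8] M. Hairer, K. Lê and T. Rosati, *The Allen–Cahn equation with generic initial datum*, arXiv:2201.08426.

[9] L. Bronsard and R. V. Kohn, J. Differential Equations **90**, 211 (1991).

[10] L. Modica, Commun. Pure Appl. Math. **38**, 679 (1985).

[11] M. Röger and R. Schätzle, Math. Z. **254**, 675 (2006).

[12] *Diffuse approximation of the Willmore energy via the Allen–Cahn first variation*, arXiv:2612.31321.

[13] S. Nanda, C. M. Newman and D. L. Stein, in *On Dobrushin's Way* (American Mathematical Society, 2000); see also C. M. Newman and D. L. Stein, arXiv:cond-mat/9911353.

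[14] J. W. Cahn, Acta Metall. **10**, 789 (1962); for antiphase boundaries, J. E. Krzanowski and S. M. Allen, Acta Metall. **34**, 1035 (1986).

[15] J. W. Cahn, J. Chem. Phys. **66**, 3667 (1977); R. Lipowsky, Phys. Rev. Lett. **49**, 1575 (1982).

[16] A. M. Somoza and C. Sagui, Phys. Rev. E **53**, 5101 (1996).
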